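# A one-step proof of time-uniform stability for particle filters with limited communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sen proved that the α-sequential Monte Carlo algorithm has error $O(N^{-1/2})$, uniformly in time, when its connectivity matrix mixes fast enough. The known proofs expand the error over all past times and apply an exponential forgetting theorem for the exact filter. We give a short, self-contained proof that uses neither. We measure the error on ratios of integrals. In this distance each filter step is a strict contraction, and the theorem follows by induction, with explicit constants. The proof also covers randomly relabelled networks, for which Sen conjectured stability.

## 1. The theorem

**The model.** On a measurable space, let $\pi_0$ be a probability measure, $(K_t)_{t\ge1}$ Markov kernels, and $(g_t)_{t\ge0}$ measurable functions. Assume that there are constants $\kappa_g,\kappa_K>1$ and measures $\nu_t$ such that, for all $t$ and $x$,

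$$
\kappa_g^{-1}\le g_t(x)\le\kappa_g,
\qquad
\kappa_K^{-1}\nu_t\le K_t(x,\cdot)\le\kappa_K\nu_t .
\tag{A}
$$

This is Assumption 1 of Sen [9], with the reference measure of the transition densities written out. Each $\nu_t$ is necessarily finite and nonzero. Put

$$
Q_tf=g_{t-1}K_tf,
\qquad
(\Phi_t\mu)(f)=\frac{\mu(Q_tf)}{\mu(g_{t-1})}.
$$

The predictive distributions are $\pi_t=\Phi_t\pi_{t-1}$.

**The algorithm** (Whiteley, Lee and Heine [10]). Let $\alpha$ be a doubly stochastic $N\times N$ matrix. The approximation of $\pi_t$ is $\hat\pi_t=\sum_i w_t^i\delta_{X_t^i}$. Initially $w_0^i=1/N$, and the $X_0^i$ are independent with law $\pi_0$. For $t\ge1$, set

$$
v_t^j=\frac{w_{t-1}^j\,g_{t-1}(X_{t-1}^j)}{\hat\pi_{t-1}(g_{t-1})},
\qquad
w_t=\alpha v_t .
$$

Then, given the past $\mathcal F_{t-1}$, draw independently

$$
X_t^i\sim\frac1{w_t^i}\sum_j\alpha^{ij}v_t^j\,K_t(X_{t-1}^j,\cdot),
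\qquad i=1,\dots,N.
$$

Both $v_t$ and $w_t$ are positive, $\mathcal F_{t-1}$-measurable probability vectors. The vector $w_t$ is the normalised weight vector $\overline W_t$ of [9].

Write $|\cdot|$ for the Euclidean norm, $\mathbf 1$ for the vector of ones, and $\|Y\|_2=(EY^2)^{1/2}$. The *mixing constant* $\lambda$ of $\alpha$ is the least nonnegative number such that $|\alpha u|\le\lambda|u|$ for all $u\perp\mathbf 1$. For random probability measures $\mu,\eta$, let

$$
|||\mu-\eta|||=\sup_{|f|\le1}\|\mu(f)-\eta(f)\|_2 .
$$

All suprema over functions are over deterministic measurable functions.

**Theorem.** *Assume (A) and $\lambda<\kappa_g^{-2}$. Then for all $N\ge1$ and $t\ge0$,*

$$
N\,|||\hat\pi_t-\pi_t|||^2\;\le\;\kappa_K^{8}\,\frac{\kappa_g^4(1-\lambda^2)}{1-\kappa_g^4\lambda^2}.
\tag{1}
$$

This is the main theorem of [9] (Theorem 1, uniform stability), with the same range of $\lambda$ and the same dependence on $\lambda$ and $N$. There the prefactor is $D/(1-\rho)$, for unspecified constants depending on the model. Inequality (1) shows that one may take $D=\kappa_K^6$ and $\rho=1-\kappa_K^{-2}$. Sen also assumes that $\alpha$ has a unique invariant distribution, which already follows from $\lambda<1$.

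## 2. Earlier proofs, and what is new

Whiteley, Lee and Heine [10, Theorem 2] showed that a lower bound on the effective sample size $|w_t|^{-2}$ gives time-uniform convergence. Sen [9] obtained such a lower bound from the mixing constant. To deduce the theorem, he telescopes the error through the maps $\Phi_{s,t}=\Phi_t\circ\dots\circ\Phi_{s+1}$ and quotes the forgetting estimate

$$
|||\Phi_{s,t}\mu-\Phi_{s,t}\eta|||\le C\rho^{\,t-s}\,|||\mu-\eta|||
\tag{2}
$$

from the theory in [3]. A complete proof along these lines has to establish (2) for random measures. There are two standard routes to estimates of this kind.

* **Semigroups** (Del Moral and Guionnet [5]; Del Moral [3, §4.3 and Theorem 7.4.4]). One constructs the backward functions $Q_{s+1}\cdots Q_t1$ and bounds their ratios. One writes $\Phi_{s,t}$ as a reweighting followed by a product of auxiliary Markov kernels, and bounds the Dobrushin coefficient of that product. These bounds are then combined into a Lipschitz estimate. Together with Sen's argument, this is the simplest earlier proof that I know.

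* **Hilbert's projective metric** (Birkhoff [2]; Atar and Zeitouni [1]; Le Gland and Oudjane [8]). Here the filter contracts in one step, but an empirical measure is at infinite distance from an atomless one. One therefore still telescopes, and converts between weak, total variation and projective distances.

The recent perturbation theory of Del Moral and Gerber [4], which treats far more general models, also starts from the telescoping sum. Künsch [7, §5] explains why direct induction is not used: "the update step is in general not contractive and the above induction argument does not succeed. One has instead to study the error propagation over several time steps."

**What is new.** Under (A), direct induction does succeed if the induction hypothesis is strengthened from integrals $\mu(f)$ to ratios $\mu(f)/\mu(h)$. The resulting distance (3) is contracted by each filter step, and a sampling error in it is still $O(N^{-1/2})$. To my knowledge this distance has not been used before.

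One affine identity, (4) below, replaces the multi-step theory. The proof needs no semigroup, auxiliary Markov chain, forgetting theorem or telescoping sum. It compares only consecutive times and cites no outside result.

**What is borrowed.** The minorisation in Step 1 is Doeblin's device. The use of a distance that ignores normalisation comes from the projective approach. The bound on $Qh$ is the one that controls the backward functions in the semigroup approach, and iterating $h\mapsto Qh$ would recover those functions. Taking a supremum over $h$ makes their construction unnecessary. Step 2 is Sen's weight recursion, reproved and sharpened by a factor $\kappa_g^4$. The centring in Step 3 is the usual one for a ratio estimator.

## 3. Proof of the theorem

Set

$$
\varepsilon=\kappa_K^{-2},
\qquad
L=\kappa_g^2\kappa_K^2,
\qquad
\sigma^2=\frac{1-\lambda^2}{N(1-\kappa_g^4\lambda^2)} .
$$

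Call a pair of functions $(f,h)$ *admissible* if $|f|\le h$ and $1\le h\le L$. For random probability measures, define

$$
d(\mu,\eta)=\sup_{(f,h)\text{ admissible}}
\left\|\frac{\mu(f)}{\mu(h)}-\frac{\eta(f)}{\eta(h)}\right\|_2 .
\tag{3}
$$

The triangle inequality for $d$ follows from that for $\|\cdot\|_2$. Taking $h=1$ gives $|||\mu-\eta|||\le d(\mu,\eta)$.

### Step 1. The filter contracts: $d(\Phi_t\mu,\Phi_t\eta)\le(1-\varepsilon)\,d(\mu,\eta)$.

Drop the time index, fix an admissible pair $(f,h)$, and put $c=\varepsilon\,\nu(f)/\nu(h)$. Since $h\pm f\ge0$, assumption (A) gives

$$
1\pm\frac{Qf}{Qh}
=\frac{K(h\pm f)}{Kh}
\ge\varepsilon\,\frac{\nu(h\pm f)}{\nu(h)}
=\varepsilon\pm c .
$$

That is, $|Qf-c\,Qh|\le(1-\varepsilon)Qh$. Assumption (A) also gives $1\le a\,Qh\le L$ for the constant $a=\kappa_g\kappa_K/\nu(h)$. Hence

$$
f'=\frac{a\,(Qf-c\,Qh)}{1-\varepsilon},
\qquad
h'=a\,Qh
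$$

form an admissible pair. For every probability measure $\mu$,

$$
\frac{(\Phi\mu)(f)}{(\Phi\mu)(h)}
=\frac{\mu(Qf)}{\mu(Qh)}
=c+(1-\varepsilon)\,\frac{\mu(f')}{\mu(h')} .
\tag{4}
$$

Here $c$, $f'$ and $h'$ are deterministic and do not depend on $\mu$. Subtract the same identity for $\eta$, take $L^2$ norms, and take the supremum over $(f,h)$.

### Step 2. The weights stay spread out: $|w_t|\le\sigma$.

We have $|w_0|^2=1/N\le\sigma^2$. Suppose that $|w_{t-1}|\le\sigma$. By (A), $v_t^j\le\kappa_g^2w_{t-1}^j$, so $|v_t|^2\le\kappa_g^4\sigma^2$.

For a probability vector $p$, the vector $p-\mathbf 1/N$ is orthogonal to $\mathbf 1$ and has squared length $|p|^2-1/N$. Since $w_t-\mathbf 1/N=\alpha(v_t-\mathbf 1/N)$,

$$
|w_t|^2-\frac1N
\le\lambda^2\Big(|v_t|^2-\frac1N\Big)
\le\lambda^2\Big(\kappa_g^4\sigma^2-\frac1N\Big)
=\sigma^2-\frac1N .
$$

### Step 3. Sampling costs at most $L\sigma$.

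Let $m_0=\pi_0$, let $m_t=\Phi_t\hat\pi_{t-1}$ for $t\ge1$, and let $\mathcal F_{-1}$ be trivial. Then $m_t$ is the conditional mean of $\hat\pi_t$ given $\mathcal F_{t-1}$. This is clear for $t=0$. For $t\ge1$ the columns of $\alpha$ sum to one, so that mean is

$$
\sum_{i,j}\alpha^{ij}v_t^jK_t(X_{t-1}^j,\cdot)=\sum_jv_t^jK_t(X_{t-1}^j,\cdot)=m_t .
$$

Fix an admissible pair $(f,h)$ and condition on $\mathcal F_{t-1}$. This fixes $w_t$, the number $r=m_t(f)/m_t(h)\in[-1,1]$, and the function $\psi=f-rh$. Since $h\ge1$,

$$
\left|\frac{\hat\pi_t(f)}{\hat\pi_t(h)}-r\right|
=\frac{|\hat\pi_t(\psi)|}{\hat\pi_t(h)}
\le|\hat\pi_t(\psi)| .
$$

The sum $\hat\pi_t(\psi)=\sum_iw_t^i\psi(X_t^i)$ has independent terms and mean $m_t(\psi)=0$. The function $\psi$ takes values in $[-(1+r)L,\,(1-r)L]$, an interval of length $2L$, so each $\psi(X_t^i)$ has variance at most $L^2$. Therefore

$$
E\big[\hat\pi_t(\psi)^2\mid\mathcal F_{t-1}\big]\le L^2|w_t|^2 .
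\tag{5}
$$

Taking expectations and using Step 2 gives $d(\hat\pi_t,m_t)\le L\sigma$.

### Conclusion

Let $d_t=d(\hat\pi_t,\pi_t)$. Step 3 gives $d_0\le L\sigma$. For $t\ge1$, Steps 3 and 1 give

$$
d_t\le d(\hat\pi_t,m_t)+d(\Phi_t\hat\pi_{t-1},\Phi_t\pi_{t-1})
\le L\sigma+(1-\varepsilon)\,d_{t-1}.
$$

By induction, $d_t\le L\sigma/\varepsilon=\kappa_g^2\kappa_K^4\,\sigma$ for all $t$. Since $|||\hat\pi_t-\pi_t|||\le d_t$, squaring gives (1). ∎

## 4. Complements

Nothing in this section is needed for the theorem.

**The original norm does not contract.** On $\{0,1\}$, let $K$ keep the current state with probability $3/4$, and let $g(0)=1/2$ and $g(1)=2$. Then (A) holds with $\nu$ uniform and $\kappa_g=\kappa_K=2$. If $\mu_p$ gives mass $p$ to the state $1$, then $\Phi\mu_p$ gives it mass $\frac14+\frac{2p}{1+3p}$. So $\Phi$ multiplies $|||\mu_p-\mu_0|||$ by $2/(1+3p)$, which exceeds one for $0<p<1/3$.

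**The forgetting estimate is a by-product.** For an admissible pair and $r=\eta(f)/\eta(h)\in[-1,1]$,

$$
\frac{\mu(f)}{\mu(h)}-r=\frac{(\mu-\eta)(f)-r\,(\mu-\eta)(h)}{\mu(h)} .
$$

Thus $|||\mu-\eta|||\le d(\mu,\eta)\le2L\,|||\mu-\eta|||$. Iterating Step 1 proves (2) with $C=2L$ and $\rho=1-\varepsilon$.

**The filtering distributions satisfy the same bound.** For $|\varphi|\le1$, the pair $(\kappa_gg_t\varphi,\ \kappa_gg_t)$ is admissible. The bound on $d_t$ therefore gives (1), with the same constant, for the updated measures $\hat\pi_t(g_t\,\cdot)/\hat\pi_t(g_t)$ and $\pi_t(g_t\,\cdot)/\pi_t(g_t)$.

**The constant.** For the bootstrap filter ($\lambda=0$) and a test function of oscillation at most one, (1) bounds the $L^2$ error by $\frac12\kappa_g^2\kappa_K^4N^{-1/2}$. The textbook bound [3, Theorem 7.4.4], as stated in [6, Lemma 2.3], is $2\kappa_g^2\kappa_K^6N^{-1/2}$.

### Randomly relabelled networks

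Sen [9, §5.2] conjectures that stability with a bounded number of connections also holds for randomised connectivity matrices. Because (5) needs only a bound on $E|w_t|^2$, a trace computation proves this in his permutation-invariant setting.

**Corollary.** *Assume (A) and $N\ge2$. At each step, use a fresh copy of a random doubly stochastic matrix $\alpha$, independent of all earlier particles and matrices. Suppose that $P\alpha P^{-1}$ has the same law as $\alpha$ for every permutation matrix $P$. Then (1) holds for any number $\lambda\ge0$ such that*

$$
s:=\frac{E\sum_{i,j}(\alpha^{ij})^2-1}{N-1}\le\lambda^2<\kappa_g^{-4}.
$$

*In particular, let $\alpha$ be the random-walk matrix of any simple $k$-regular graph whose vertices are relabelled uniformly at random. If $k>\kappa_g^4$, then*

$$
\sup_{t\ge0}\,N\,|||\hat\pi_t-\pi_t|||^2\le\kappa_K^8\kappa_g^4\,\frac{k-1}{k-\kappa_g^4}.
$$

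*The graph need not be an expander, or even connected.*

*Proof.* The matrix $M=E[\alpha^{\mathsf T}\alpha]$ is invariant under conjugation by permutation matrices. It is therefore a linear combination of $I$ and $\mathbf 1\mathbf 1^{\mathsf T}$, and acts as a scalar on $\mathbf 1^\perp$. Since $M\mathbf 1=\mathbf 1$, this scalar is $(\operatorname{tr}M-1)/(N-1)=s$.

The matrix used at step $t$ is independent of $v_t$, so

$$
E|w_t|^2-\frac1N
=s\Big(E|v_t|^2-\frac1N\Big)
\le\lambda^2\Big(\kappa_g^4\,E|w_{t-1}|^2-\frac1N\Big).
$$

As in Step 2, induction gives $E|w_t|^2\le\sigma^2$. Include the matrix used at step $t$ in $\mathcal F_{t-1}$. Then Step 1, Step 3 and the conclusion apply unchanged.

For a $k$-regular graph, $\sum_{i,j}(\alpha^{ij})^2=N/k$, so $s=\frac{N-k}{k(N-1)}\le\frac1k$. Take $\lambda^2=1/k$. ∎
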